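\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bW}{{\bf W}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Signaling over Fading Gaussian Wiretap Channels with Arbitrary Transmitter CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block-fading Gaussian wiretap channel is considered when the transmitter has noisy, quantized or no channel state information (CSI). For one transmit antenna and any number of receive and eavesdropper antennas, a closed-form expression is shown to be the secrecy capacity in the limit of long coherence intervals. It holds for arbitrary fading laws and CSI, degraded or not. For every coherence length $N$, including fast fading, the expression is an upper bound and exceeds the capacity by at most $(15+\ln N)/\sqrt N$ nats, uniformly in the SNR and the channel statistics. The order $1/\sqrt N$ cannot be improved. The optimal signaling is layered and in general not Gaussian, and its power allocation is of the water-filling type. The solution is extended to two classes of MIMO channels, with common eigenvectors and with isotropic directions. For general MIMO fading without transmitter CSI, a necessary and sufficient condition for positive secrecy capacity at long coherence is given.
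\end{abstract}

\section{Introduction}

When the transmitter knows both channels, the Gaussian MIMO wiretap channel (WTC) is well understood. Gaussian inputs achieve its secrecy capacity \cite{Khisti}\cite{Oggier}, and the optimal covariance can be computed numerically \cite{Loyka15}. Loyka and Charalambous \cite{Loyka16} found this covariance in closed form for strictly degraded channels above a threshold power. Wireless links, however, are subject to fading and are known to the transmitter only through estimates or feedback, if at all. Much less is known in this setting, even for a single antenna.

The ergodic secrecy capacity was found in \cite{Gopala}\cite{Liang} for perfect CSI. Gopala, Lai and El Gamal \cite{Gopala} also found it, for long coherence intervals, when only the main channel is known perfectly. For noisy estimates \cite{Rezki-a}, finite-rate feedback \cite{Rezki-b}\cite{Hyadi} and statistical CSI \cite{Basciftci}\cite{Lin16}, the available upper and lower bounds do not meet in general. Gaussian inputs are optimal if the two fading channels are suitably ordered \cite{Lin17}\cite{Leroy}, and can be suboptimal otherwise \cite{Li}\cite{Lin16}. To our knowledge, the capacity has remained open whenever the main channel is known imperfectly and no such order holds; see \cite{Leroy} for a recent account.

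Theorem \ref{thm:main}, the main result of this paper, solves this problem for one transmit antenna in the long-coherence regime of \cite{Gopala}. The joint law of the two channels and the CSI is arbitrary, subject only to finite mean gains. The theorem also locates the capacity at every finite coherence length to within an explicit universal gap. Each increment of power is assigned one window of channel gains, and the capacity is the integral of the value of the best window. For the usual fading and feedback models the window does not depend on the power, and a single layer is optimal (Corollary \ref{cor:single}). Theorem \ref{thm:mimo} and Proposition \ref{prop:iso} extend the solution to MIMO channels with common eigenvectors and with isotropic directions.

The converse uses the I-MMSE relation \cite{GSV} and the single-crossing property of the MMSE \cite{GWSV}\cite{BPPS}. MMSE curves of superposition and wiretap codes were studied in \cite{BS}\cite{BSPS}. Integrating a marginal utility over power levels is an idea of Tse \cite{Tse}, and assigning signal levels by comparing fading distributions appears in \cite{TseYates}\cite{Lin16}. Two further steps make the bounds meet. First, the best windows move monotonically with the power level (Lemma \ref{lem:window}), so one code can realize all of them together. Second, this code can be built with a loss that does not grow with the number of layers (Lemma \ref{lem:digits}).

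Proposition \ref{prop:gauss} determines exactly when Gaussian inputs attain the long-coherence capacity and when the known coupling bound equals it. Proposition \ref{prop:rate} shows that the gap in Theorem \ref{thm:main} has the right order up to the logarithm. For general MIMO fading we do not obtain the capacity, but Proposition \ref{prop:positive} determines when it is positive at long coherence.

\section{Fading Gaussian Wire-Tap Channel Model}

In each coherence block of $N$ channel uses,
\begin{equation}
\bY_k=\bH_k\bX+\boldsymbol{\Xi}_k,\qquad k=1,2,
\end{equation}
where $k=1$ is the receiver and $k=2$ the eavesdropper. Here $\bX\in\mathbb C^{m\times N}$ is the input, $\bH_k\in\mathbb C^{n_k\times m}$ is the channel, and the noise $\boldsymbol\Xi_k$ has i.i.d. $\mathcal{CN}(0,1)$ entries. We write $\bW_k=\bH_k^+\bH_k$, where $(\cdot)^+$ is the conjugate transpose, and assume $E\tr\bW_k<\infty$. Rates are in nats, and $[x]_+=\max(x,0)$.

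The transmitter CSI is a random variable $S$, with values in a standard Borel space, revealed to all parties at the start of the block. The triples $\Theta=(S,\bH_1,\bH_2)$ are i.i.d. across blocks, with an arbitrary joint law. Thus $S$ may be a noisy estimate, a feedback index, or a constant (no CSI). The receiver knows $\bH_1$, and the eavesdropper knows both channels. The expected power, averaged over all blocks, is at most $P_T>0$.

The secrecy capacity $C_s(N)$ is the largest rate per channel use at which the error probability and the information leaked to the eavesdropper vanish as the number of blocks grows. Our converse needs only a vanishing leakage rate.

Call $(U,V,\bX)$ \emph{admissible} if, given $S$, it is independent of the channels and noises, and $E\|\bX\|^2\le NP_T$. Its rate is
\begin{equation}
\label{eq:rate}
R(U,V,\bX)=\frac1N\big[I(V;\bY_1|U,\Theta)-I(V;\bY_2|U,\Theta)\big].
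\end{equation}
We use the Csisz\'ar--K\"orner theorem \cite{CK} in the following form (see the Appendix).
\begin{itemize}
\item[(F1)] $C_s(N)\le\sup R(U,V,\bX)$ over admissible triples.
\item[(F2)] $C_s(N)\ge R(U,V,\bX)$ for every admissible triple in which $U,V,S$ are independent, $V$ takes finitely many values, and $E\{\|\bX\|^2|V=v\}<NP_T$ for all $v$.
\end{itemize}
This is a non-convex optimization over distributions on $\mathbb C^{m\times N}$, and it cannot be restricted to Gaussian ones.

\section{Closed-Form Solutions}

We begin with $m=1$ and any $n_1,n_2$, so that $\bW_k=a_k$ is a scalar power gain. Define
\begin{align}
\label{eq:delta}
\delta_S(s)&=\Pr\{a_1>s|S\}-\Pr\{a_2>s|S\},\\
\label{eq:z}
z_S(u)&=\max_{0\le\alpha\le\beta\le\infty}\int_\alpha^\beta\frac{\delta_S(s)}{(1+su)^2}\,ds,\qquad u\ge0 .
\end{align}
We call a maximizing interval $[\alpha,\beta]$ a \emph{window} at power level $u$.

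\begin{thm}
\label{thm:main}
Let $m=1$ and
\begin{equation}
\label{eq:C}
C^*=\max_{P(\cdot)\ge0:\ EP(S)\le P_T}E\int_0^{P(S)}z_S(u)\,du .
\end{equation}
For every $N\ge1$,
\begin{equation}
\label{eq:gap}
C^*-\Delta_N\le C_s(N)\le C^*,\qquad \Delta_N=\frac{15+\ln N}{\sqrt N}.
\end{equation}
In particular, $\lim_{N\to\infty}C_s(N)=\sup_NC_s(N)=C^*$. If $\delta_S\le0$ almost surely, then $C^*=0$. Otherwise $C^*>0$, and the almost surely unique maximizer in \eqref{eq:C} is
\begin{equation}
\label{eq:wf}
P(S)=\inf\{u\ge0:\ z_S(u)\le\lambda\},
\end{equation}
where $\lambda>0$ is determined by $EP(S)=P_T$.
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

The formula has a direct signaling interpretation. Consider a thin layer of power $du$, superimposed on layers of total power $u$. It is coded within the block at rate $\beta\,du/(1+\beta u)$, of which $\alpha\,du/(1+\alpha u)$ is spent on random symbols. A terminal with gain below $\alpha$ learns nothing about the remaining symbols. A terminal with gain above $\beta$ has decoded the layer and can learn no more from it. The layer therefore clips the gains of both terminals to $[\alpha,\beta]$, and \eqref{eq:z} selects the clipping that favors the receiver most. An outer wiretap code across blocks converts this average advantage into secrecy.

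Often one window serves all power levels. We say that $\delta$ has a \emph{single window} if there are $\alpha\le\beta$ such that, almost everywhere, $\delta\ge0$ on $[\alpha,\beta]$ and $\delta\le0$ outside it.

\begin{cor}
\label{cor:single}
If $\delta_S$ has a single window $[\alpha_S,\beta_S]$ almost surely, then
\begin{equation}
\label{eq:single}
C^*=\max_{EP(S)\le P_T}E\int_0^\infty[\delta_S(s)]_+\frac{P(S)}{1+sP(S)}\,ds .
\end{equation}
As $N\to\infty$, this is approached with one layer per block, of total rate $\ln(1+\beta_SP(S))$ and randomization rate $\ln(1+\alpha_SP(S))$. The hypothesis holds if, given $S$, the gains have densities $p_1,p_2$ and one of the sets $\{p_1>p_2\}$, $\{p_1<p_2\}$ is an interval.
\end{cor}
\begin{proof}
Here $z_S(u)=\int[\delta_S(s)]_+(1+su)^{-2}ds$, and integration in $u$ gives \eqref{eq:single}. The signaling statement is the case $J=1$ of Lemma \ref{lem:tree}, applied with and without conditioning on the message; $\beta_S=\infty$ is understood as a limit. Finally, $\delta(0)=\delta(\infty)=0$ and $\delta'=p_2-p_1$, so the condition on the densities allows $\delta$ at most one sign change.
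\end{proof}

The corollary covers the standard models for which only bounds were known.
\begin{itemize}
\item \emph{Rayleigh fading with a Gaussian estimate of the main channel.} Given $S$, the main link is Rician, and $p_1/p_2\propto e^{cs}I_0(c'\sqrt s)$. This ratio is log-concave, because $I_0(\sqrt s)=\prod_i(1+s/j_i^2)$, where $j_i$ are the positive zeros of the Bessel function $J_0$.
\item \emph{Rayleigh fading with feedback of the quantization interval containing $a_1$.} The ratio is exponential on that interval and zero outside it, so it is again log-concave.
\item \emph{No CSI, with Nakagami fading or i.i.d. Rayleigh fading and any $n_1,n_2$.} The ratio is proportional to $s^ce^{c's}$, which is log-concave or log-convex.
\end{itemize}
In each case the code rates are set by the gain at which the two conditional distribution functions cross. If $a_1$ is a function of $S$, the window is $[0,a_1]$, and \eqref{eq:single} reduces to the formulas of \cite{Gopala}.

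In general the window does change with the power. Suppose there is no CSI, $a_1=1,3$ with probabilities $\frac35,\frac25$, and $a_2=0,2$ with probabilities $\frac25,\frac35$. Then $\delta=\frac25,-\frac15,\frac25$ on the first three unit intervals, and
\begin{equation}
z(u)=\frac{2}{5(1+u)}+\frac{[1-u]_+}{5(1+u)(1+2u)(1+3u)} .
\end{equation}
The window is $[0,3]$ for $u<1$ and $[0,1]$ for $u>1$. For $P_T>1$ this gives two layers, and
\begin{equation}
\label{eq:example}
C^*=\tfrac25\ln(1+P_T)+\tfrac15\ln\tfrac{32}{27}.
\end{equation}

\begin{remark}
The limit in Theorem \ref{thm:main} is unchanged if the receiver and the eavesdropper know only $S$. Removing the channels from the conditioning changes the $k$-th mutual information in \eqref{eq:rate} by
\[
I(V;\bH_k|\bY_k,U,S)\le I(\bH_k;\bY_k|\bX,S)\le n_k\ln\big[(1+Ea_k)(1+NP_T)\big]=o(N).
\]
\end{remark}

We now turn to $m>1$. Suppose first that the two channels have common eigenvectors, known to the transmitter:
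\begin{equation}
\label{eq:commute}
\bW_k=\bQ\,\mathrm{diag}(a_{k1},\dots,a_{km})\,\bQ^+ ,
\end{equation}
where the unitary matrix $\bQ$ is a function of $S$. Let $F_{ki}$ be the distribution function of $a_{ki}$ given $S$, and define $\delta_{S,i}$ and $z_{S,i}$ for mode $i$ by \eqref{eq:delta} and \eqref{eq:z}.

The modes may fade dependently. We say that the channels have a \emph{common copula} if, given $S$, there is a vector $\tau$ with uniform marginals on $(0,1)$ such that $(a_{ki})_i$ has the law of $(F_{ki}^{-1}(\tau_i))_i$ for both $k=1$ and $k=2$.

\begin{thm}
\label{thm:mimo}
Assume \eqref{eq:commute} and a common copula. Suppose that, for almost every $S$, one of the following holds:
\begin{itemize}
\item[(a)] for each $i$, the conditional law of $\tau$ given $\tau_i=t$ is stochastically non-decreasing in $t$, in the coordinatewise order;
\item[(b)] each $\delta_{S,i}$ has a single window.
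\end{itemize}
Then $C^*-m\Delta_N\le C_s(N)\le C^*$ for all $N$, where
\begin{equation}
C^*=\max_{\sum_iEP_i(S)\le P_T}\ \sum_{i=1}^mE\int_0^{P_i(S)}z_{S,i}(u)\,du .
\end{equation}
When $C^*>0$, the optimal powers are given by \eqref{eq:wf} with one $\lambda$ for all modes.
\end{thm}
\begin{proof}
See Appendix.
\end{proof}

Condition (a) includes independently fading modes, as well as modes scaled by one unknown path loss per link. If $\bW_1$ is known to the transmitter, then the common copula and (b) hold automatically. With perfect CSI and $a_{1i}>a_{2i}$, solving $z_{S,i}(u)=\lambda$ gives
\[
P_i=\Big[\frac{2}{\lambda}\Big(1+\sqrt{1+4\mu_i/\lambda}\Big)^{-1}-\frac1{a_{1i}}\Big]_+,\qquad \mu_i=\frac{a_{1i}a_{2i}}{a_{1i}-a_{2i}},
\]
which agrees with the allocation of \cite[Theorem 1]{Loyka16} for common eigenvectors.

The next result treats the opposite situation, in which the transmitter knows nothing about the directions.

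\begin{prop}
\label{prop:iso}
Let $\bW_k=a_k\bPi_k$, where $\bPi_k$ is an orthogonal projection of rank $r$. Suppose that, given $S$, $\bPi_k$ is independent of $a_k$, and that $\bPi_1,\bPi_2$ have the same law, with mean $(r/m)\bI$. Then $C^*-r\Delta_{rN}\le C_s(N)\le C^*$, where
\begin{equation}
C^*=\max_{EP(S)\le P_T}r\,E\int_0^{P(S)/m}z_S(u)\,du .
\end{equation}
\end{prop}
\begin{proof}
See Appendix.
\end{proof}

With $r=1$, this covers all MISO channels with a single-antenna eavesdropper in which both links are isotropic given $S$, for any laws of the two channel norms.

\section{Optimality Conditions and Properties}

Two benchmarks are common in the literature. One is Gaussian signaling, in which $V=\bX$ has i.i.d. $\mathcal{CN}(0,P(S))$ entries. The other is the upper bound obtained by coupling the two gains in the least favorable way, as in \cite{Basciftci}\cite{Lin16}. That coupling is the monotone one, and it gives the right-hand side of \eqref{eq:single}.

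\begin{prop}
\label{prop:gauss}
Let $m=1$ and $C^*>0$.
\begin{enumerate}
\item Gaussian signaling attains $C^*$ if and only if, for almost every $S$ with $P(S)>0$ in \eqref{eq:wf},
\begin{equation}
\label{eq:gausscond}
\int_0^t\delta_S(s)\,ds\ge0\quad\text{and}\quad\int_t^\infty\frac{\delta_S(s)\,ds}{(1+sP(S))^2}\ge0\quad\text{for all }t\ge0 .
\end{equation}
In that case $C_s(N)=C^*$ for every $N$.
\item Without CSI, $C^*$ equals the coupling bound if and only if $\delta$ has a single window.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix.
\end{proof}

For instance, the non-degraded channel leading to \eqref{eq:example} satisfies \eqref{eq:gausscond} when $P_T\le1$. Its fast-fading capacity is then known exactly, and it lies strictly below the coupling bound.

The dependence on $N$ in Theorem \ref{thm:main} cannot be removed.

\begin{prop}
\label{prop:rate}
Let $m=1$, $P_T=1$, $a_1=1$, and let $a_2$ be $0$ or $2$ with equal probability, with no CSI. Then $\liminf_{N\to\infty}\sqrt N\,(C^*-C_s(N))>0$.
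\end{prop}
\begin{proof}
See Appendix.
\end{proof}

A static MIMO-WTC has zero secrecy capacity exactly when $\bW_1\le\bW_2$ in the positive semi-definite order. The following is the counterpart for fading, with no structural assumption on the matrices.

\begin{prop}
\label{prop:positive}
Consider any MIMO fading laws, with no CSI. If $\bW_1$ and $\bW_2$ can be coupled so that $\bW_1\le\bW_2$ almost surely, then $C_s(N)=0$ for all $N$. Otherwise $\liminf_{N\to\infty}C_s(N)>0$ for every $P_T>0$.
\end{prop}
\begin{proof}
See Appendix.
\end{proof}

\section{Conclusion}

The long-coherence secrecy capacity of the fading Gaussian WTC with one transmit antenna has been found for arbitrary fading laws and transmitter CSI, together with a universal gap at each finite coherence length. The optimal signaling assigns a window of channel gains to each power level and water-fills over the resulting marginal utilities. The same solution applies to MIMO channels with common eigenvectors, under the dependence conditions of Theorem \ref{thm:mimo}, and to the isotropic channels of Proposition \ref{prop:iso}. Two problems remain open: the exact capacity at finite $N$ when \eqref{eq:gausscond} fails, and the capacity of general MIMO fading channels.

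\section{Appendix}

\subsection{Proof of (F1) and (F2)}

Take a code over $n$ blocks with message $M$. By Fano's inequality and secrecy,
\[
H(M)\le I(M;\bY_1^n|\Theta^n)-I(M;\bY_2^n|\Theta^n)+o(n).
\]
Replacing the outputs one block at a time shows that the difference equals
\[
\sum_{i=1}^n\big[I(M;\bY_{1i}|U_i,\Theta_i)-I(M;\bY_{2i}|U_i,\Theta_i)\big],\qquad U_i=\big(\bY_1^{i-1},\bY_{2,i+1}^n,(\Theta_j)_{j\ne i}\big).
\]
Given $S_i$, the triple $(U_i,M,\bX_i)$ is independent of the channels and noises of block $i$. Including a uniformly chosen $i$ in $U$ gives (F1).

For (F2) we use the direct wiretap theorem \cite{CK}\cite{BL}: on a memoryless channel with finite input $V$ and arbitrary outputs $Y,Z$, every rate below $I(V;Y)-I(V;Z)$ is achievable with vanishing error probability and leakage. Draw $U$ independently in each block, reveal it to all parties, and apply the theorem with $Y=(\bY_1,U,S,\bH_1)$ and $Z=(\bY_2,U,\Theta)$. Averaged over $U^n$, the error probability and leakage vanish, and the power stays below $P_T$ by a fixed margin. By Markov's inequality, some fixed value of $U^n$ meets all three requirements. \qed

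\subsection{Proof of Theorem \ref{thm:main}}

We omit the subscript $S$ when it is fixed. Since the gains have finite means, $\delta$ is integrable almost surely. This also justifies the changes in the order of integration below.

\begin{lemma}
\label{lem:window}
The function $z$ is continuous and non-increasing, and it is strictly decreasing where positive. The windows $[\alpha(u),\beta(u)]$ can be chosen so that both $\alpha$ and $\beta$ are non-increasing in $u$.
\end{lemma}
\begin{proof}
Put $G_u(x,y)=\int_x^y\delta(s)(1+su)^{-2}ds$. It is jointly continuous in $u\ge0$ and $0\le x\le y\le\infty$. Hence $z$ is continuous and the set of windows is compact. Choose the window with the smallest $\beta$ and, among those, the smallest $\alpha$.

Let $u<u'$, with chosen windows $[\alpha,\beta]$ and $[\alpha',\beta']$. The function $\rho(s)=(1+su)^2/(1+su')^2\le1$ is strictly decreasing, and integration by parts gives
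\begin{equation}
\label{eq:abel}
G_{u'}(x,y)=\rho(y)G_u(x,y)+\int_x^yG_u(x,s)\,|\rho'(s)|\,ds .
\end{equation}
Since $G_u\le z(u)$, it follows that $G_{u'}(x,y)\le\rho(x)z(u)$. This is strict if $z(u)>0$ and $x<y$, because $G_u(x,x)=0$. The claims about $z$ follow.

By the optimality of $[\alpha,\beta]$, we have $G_u(\alpha,s)\ge0$ for $\alpha\le s\le\beta$ and $G_u(\beta,s)\le0$ for $s\ge\beta$. By \eqref{eq:abel}, both inequalities also hold for $G_{u'}$, and $G_{u'}(\alpha,\beta)\ge\rho(\beta)z(u)$.

Suppose $\alpha'\ge\beta$. Then $z(u')\le\rho(\alpha')z(u)\le G_{u'}(\alpha,\beta)$, so $[\alpha,\beta]$ is also a window at $u'$. The selection rule gives $\beta'=\beta$ and $\alpha'\le\alpha$.

Suppose $\alpha'<\beta$. If $\beta'>\beta$, then $[\alpha',\beta]$ is a window at $u'$. If $\alpha'>\alpha$, then $[\alpha,\beta']$ is a window at $u'$. Both contradict the selection rule.
\end{proof}

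\emph{Power allocation.} By Lemma \ref{lem:window}, $\int_0^Pz$ is concave in $P$. Since $\delta$ is right-continuous, either $\delta\le0$ and $z\equiv0$, or $0<z(u)\le1/u$ for all $u$. In the second case the power in \eqref{eq:wf} is at most $1/\lambda$, and it decreases continuously from $\infty$ to $0$ as $\lambda$ grows. If this case has positive probability, some $\lambda>0$ therefore gives $EP(S)=P_T$. For each $S$, \eqref{eq:wf} is the unique maximizer of $\int_0^Pz_S-\lambda P$. Hence it is the unique maximizer in \eqref{eq:C}.

\emph{Converse.} Let $\bx\in\mathbb C^N$ satisfy $E\|\bx\|^2\le NP$, and let $A$ be any side information. Put $\by_s=\sqrt s\,\bx+\bxi$, where $\bxi\sim\mathcal{CN}(0,\bI)$ is independent of $(A,\bx)$, and
\[
\mmse(s|A)=N^{-1}E\|\bx-E\{\bx|A,\by_s\}\|^2 .
\]
The I-MMSE relation \cite{GSV} states that $I(\bx;\by_s|A)=N\int_0^s\mmse(t|A)\,dt$. The next lemma is a form of the single-crossing property \cite{GWSV}\cite{BPPS}.

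\begin{lemma}
\label{lem:mmse}
There is a non-increasing function $q(\cdot|A)$ with values in $[0,P]$ such that
\begin{equation}
\mmse(s|A)=\frac{q(s|A)}{1+s\,q(s|A)}=\int_0^{q(s|A)}\frac{du}{(1+su)^2}.
\end{equation}
Additional side information cannot increase $q$.
\end{lemma}
\begin{proof}
Observing $\by_{s+t}$ is equivalent to observing $\by_s$ and a second output of gain $t$ with independent noise. Let $e=\mmse(s|A)$. Estimating the residual error linearly from the second output gives $\mmse(s+t|A)\le e/(1+te)$. Hence $1/\mmse(s|A)-s$ is non-decreasing, and it is at least $1/P$ at $s=0$. Take $q$ to be its reciprocal, with $1/\infty=0$. At fixed $s$, $q$ increases with the MMSE, which gives the last claim.
\end{proof}

Fix an admissible triple and condition on $S$. Write $\bx$ for the input and let $P=E\{\|\bx\|^2|S\}/N$. Given $\bH_k$, the output $\bY_k$ is equivalent to $\by_{a_k}$. Also
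\begin{equation}
\label{eq:chain}
I(V;\by_s|U)=I(\bx;\by_s|U)-I(\bx;\by_s|U,V).
\end{equation}
The conditional rate is therefore
\begin{equation}
\label{eq:conv}
\int_0^\infty\delta(s)\big[\mmse(s|U)-\mmse(s|U,V)\big]ds=\int_0^P\!\int_{\mathcal I(u)}\frac{\delta(s)}{(1+su)^2}\,ds\,du ,
\end{equation}
where $\mathcal I(u)=\{s:\ q(s|U,V)\le u<q(s|U)\}$. Both functions $q$ are non-increasing, so $\mathcal I(u)$ is an interval. Thus \eqref{eq:conv} is at most $\int_0^Pz(u)\,du$. Averaging over $S$ and using (F1) gives $C_s(N)\le C^*$.

\emph{Achievability.} We use random tree codes. Fix levels $P=u_0\ge u_1\ge\dots\ge u_J=0$. Let $i_1,\dots,i_J$ be independent and uniform on finite sets, which may be singletons. Let $NR_j$ be the entropy of $(i_1,\dots,i_j)$, with $R_0=0$. The codebook $U$ contains an independent vector $\bg_j(\cdot)\sim\mathcal{CN}(0,\bI_N)$ for every $j$ and every prefix of length $j$, and
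\begin{equation}
\label{eq:tree}
\bx=\sum_{j=1}^J\sqrt{u_{j-1}-u_j}\ \bg_j(i_1,\dots,i_j).
\end{equation}
Call $j\in\{0,\dots,J\}$ \emph{active} if $j=J$ or $R_{j+1}>R_j$.

\begin{lemma}
\label{lem:tree}
Let $s\ge0$ and $\psi_j=R_j+\ln(1+su_j)$. Then
\begin{equation}
-\frac1{\sqrt N}\Big(\frac12+\ln\sum_{j\ \mathrm{active}}e^{-\sqrt N\psi_j}\Big)\le\frac1NI(\bx;\by_s|U)\le\min_j\psi_j .
\end{equation}
\end{lemma}
\begin{proof}
Revealing $(i_1,\dots,i_j)$ costs at most $NR_j$ and leaves a signal of power $u_j$. This gives the upper bound.

Let $\bx_j$ be the sum of the first $j$ terms of \eqref{eq:tree}, and let $p_j$ be the density of $\mathcal{CN}(\sqrt s\,\bx_j,(1+su_j)\bI)$. Then
\[
I(\bx;\by_s|U)=-E\ln\frac{p(\by_s|U)}{p_J(\by_s)},
\]
where $p(\by_s|U)$ is the average likelihood over all leaves of the tree.

Condition on the transmitted indices, the vectors on their path, and the noise. Leaves that share exactly the first $j$ indices with the transmitted leaf exist only for active $j$. They form a fraction at most $e^{-NR_j}$ of all leaves, and each has conditional mean likelihood $p_j(\by_s)$.

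Put $\chi_j=\|\by_s-\sqrt s\,\bx_j\|^2/(1+su_j)$, which is $\mathrm{Gamma}(N,1)$. Then $p_j(\by_s)/p_J(\by_s)=(1+su_j)^{-N}e^{\chi_J-\chi_j}$. By Jensen's inequality and $E\chi_J=N$,
\[
I(\bx;\by_s|U)\ge-E\ln\sum_{j\ \mathrm{active}}e^{-N\psi_j+N-\chi_j}\ge-\frac1\theta\ln\sum_{j\ \mathrm{active}}e^{-\theta N\psi_j}\,Ee^{\theta(N-\chi_j)}
\]
for $0<\theta\le1$. The second step uses $(\sum x_j)^\theta\le\sum x_j^\theta$ and Jensen's inequality again. Finally, $Ee^{\theta(N-\chi_j)}=e^{N(\theta-\ln(1+\theta))}\le e^{N\theta^2/2}$. Take $\theta=1/\sqrt N$.
\end{proof}

For a non-increasing function $\sigma:(0,P]\to[0,\infty]$, define
\begin{equation}
\label{eq:f}
f_\sigma(s)=\int_0^P\!\int_0^{\min(s,\sigma(u))}\frac{dt\,du}{(1+tu)^2},\qquad R_\sigma(u)=\int_u^P\frac{\sigma(v)\,dv}{1+v\sigma(v)},
\end{equation}
where the last integrand is $1/v$ if $\sigma(v)=\infty$. The inner integral in $f_\sigma$ is the smaller of $s/(1+su)$ and $\sigma(u)/(1+u\sigma(u))$. Since $\sigma$ is non-increasing, the first is smaller below some level and the second above it. Hence
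\begin{equation}
\label{eq:inf}
f_\sigma(s)=\inf_{0<u\le P}\big[R_\sigma(u)+\ln(1+su)\big].
\end{equation}
The next lemma realizes $f_\beta$ and $f_\alpha$ by a tree and its subtrees. The code is arranged so that few of the active $\psi_j$ lie near their minimum, however many layers there are.

\begin{lemma}
\label{lem:digits}
Let $\alpha\le\beta$ be non-increasing on $(0,P]$. Put $K=\lceil e^{\sqrt N}\rceil$ and $\eta=(\ln K)/N$. For every $J\ge1$ there are a tree code of power $P$, a variable $V$ uniform on $\{1,\dots,K\}^J$ and independent of $U$, and a constant $c$ such that, for all $s\ge0$,
\begin{equation}
c-s\varepsilon\le\frac1NI(V;\by_s|U)-\big[f_\beta(s)-f_\alpha(s)\big]\le c+\Delta_N+s\varepsilon,
\end{equation}
where $\varepsilon=Pe^{-(J-1)\eta}$. Moreover, $E\{\|\bx\|^2|V\}=NP$.
\end{lemma}
\begin{proof}
Note that $1\le\eta\sqrt N\le1.4$.

\emph{Step 1: labeling the layers.} Put $\ell=\ln(P/u)$. As functions of $\ell\ge0$,
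\[
R_\alpha,\qquad R_\beta-R_\alpha,\qquad \ell-R_\beta
\]
are continuous and non-decreasing, start at zero, and sum to $\ell$. List the instants $\ell_1\le\ell_2\le\cdots$ at which one of them first reaches a new positive multiple of $\eta$, breaking ties arbitrarily, and put $\ell_0=0$. Label layer $j$ \emph{random}, \emph{message} or \emph{idle} according as the $j$-th instant belongs to the first, second or third function. For $\ell\in[\ell_j,\ell_{j+1}]$, each function then exceeds $\eta$ times the count of its label among the first $j$ layers by an amount in $[0,\eta]$.

We treat $\sigma=\beta$ and $\sigma=\alpha$ together. For $\sigma=\beta$, call a layer \emph{loaded} if it is random or message. For $\sigma=\alpha$, call it loaded if it is random. Let $r_j$ be the number of loaded layers among the first $j$. Put $u_j=Pe^{-j\eta}$ and
\[
\phi_j=\eta r_j+\ln(1+su_j)=\ln\big(e^{\eta r_j}+sPe^{-\eta(j-r_j)}\big).
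\]
The bracket in \eqref{eq:inf} equals $\ln(e^{R_\sigma}+sPe^{-(\ell-R_\sigma)})$. Comparing the two expressions on each $[\ell_j,\ell_{j+1}]$ shows that $\inf_j\phi_j-f_\sigma(s)$ lies in $[-2\eta,\eta]$ for $\sigma=\beta$, and in $[-\eta,2\eta]$ for $\sigma=\alpha$.

Now keep only $J$ layers, relabel layer $J$ as idle, and reset $u_J=0$, so that $\phi_J=\eta r_{J-1}$. The new minimum $\phi_*=\min_{j\le J}\phi_j$ lies below the previous infimum by an amount in $[0,s\varepsilon]$.

\emph{Step 2: the code.} Each message layer $j$ owns the $j$-th digit of $V$; the other digits of $V$ are unused. Each random layer owns a private digit, uniform on $\{1,\dots,K\}$. Digits enter the tree early, as follows.
\begin{itemize}
\item A private digit is placed in the index of the first layer of its maximal run of random layers.
\item A message digit is placed in the index of the first layer of its maximal run of non-idle layers.
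\end{itemize}
This defines a tree code \eqref{eq:tree}, which we associate with $\sigma=\beta$. Given $V$, it is a tree code of power $P$ indexed by the private digits, which we associate with $\sigma=\alpha$.

In either tree, a \emph{run} now means a maximal run of loaded layers. Its \emph{head} is the index $h$ such that the run starts at layer $h+1$. Digits move only toward the start of their run. Hence $\psi_j\ge\phi_j$, with equality unless layers $j$ and $j+1$ are both loaded. Also, $\phi_{j+1}\ge\phi_j$ whenever layer $j+1$ is loaded, because $u_{j+1}=e^{-\eta}u_j$. So along each run $\phi_j$ is smallest at the head, and $\min_j\psi_j=\phi_*$.

\emph{Step 3: the sum over active indices.} Apart from $J$ and the heads, active indices occur only for $\sigma=\beta$. They are the $j$ for which layer $j$ is a message layer and layer $j+1$ is random. If such a $j$ lies in the run with head $h$, then $\psi_j\ge\phi_h+\eta\nu_j$, where $\nu_j$ counts the message layers of that run after $j$. Within one run the numbers $\nu_j$ are distinct. The run, including its head, therefore contributes at most
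\[
\Big(1+\sum_{\nu\ge0}e^{-\nu}\Big)e^{-\sqrt N\phi_h}\le2.6\,e^{-\sqrt N\phi_h}.
\]

Distinct heads have distinct values of $r_h$ and distinct values of $h-r_h$. Split them into two groups. If $su_h<1$, then $\phi_h-\eta r_h\in[0,\ln2]$. If $su_h\ge1$, then $\phi_h-[\ln(sP)-\eta(h-r_h)]\in[0,\ln2]$. Order each group by the subtracted term. Its $i$-th member, $i=0,1,\dots$, satisfies $\phi_h\ge\phi_*+[i\eta-\ln2]_+$. Furthermore,
\[
\sum_{i\ge0}\min\big(1,e^{\sqrt N\ln2-i}\big)\le\sqrt N\ln2+2 .
\]
Adding the two groups and the index $J$,
\[
\sum_{j\ \mathrm{active}}e^{-\sqrt N(\psi_j-\phi_*)}\le1+5.2\big(\sqrt N\ln2+2\big)\le16\sqrt N .
\]

By Lemma \ref{lem:tree}, the mutual information per symbol of each tree lies between $\phi_*-[\frac12+\ln(16\sqrt N)]/\sqrt N$ and $\phi_*$. Combine this with Step 1 and \eqref{eq:chain}. Up to $\pm s\varepsilon$, the quantity in the lemma lies in an interval that does not depend on $s$, of length
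\[
6\eta+\frac{1+2\ln16+\ln N}{\sqrt N}\le\Delta_N . \qedhere
\]
\end{proof}

To finish, assume $C^*>0$ and fix $0<\kappa<1$. For each $S$, apply Lemma \ref{lem:digits} with $P=\kappa P(S)\le1/\lambda$ and the windows of Lemma \ref{lem:window}. By \eqref{eq:f}, the function $\varphi=f_\beta-f_\alpha$ satisfies
\[
E\{\varphi(a_1)-\varphi(a_2)|S\}=\int_0^P\!\int_{\alpha(u)}^{\beta(u)}\frac{\delta_S(t)}{(1+tu)^2}\,dt\,du=\int_0^Pz_S(u)\,du .
\]
The conditional rate is thus at least $\int_0^Pz_S-\Delta_N-\varepsilon E\{a_1+a_2|S\}$.

There are finitely many labelings of $J$ layers. Let $U$ contain an independent codebook for each, and for each $S$ use the labeling with the largest conditional rate. This choice is measurable, and (F2) applies. By the concavity of $\int_0^Pz_S$,
\[
C_s(N)\ge\kappa C^*-\Delta_N-\lambda^{-1}e^{-(J-1)\eta}E\{a_1+a_2\}.
\]
Letting $J\to\infty$ and $\kappa\to1$ proves \eqref{eq:gap}. \qed

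\subsection{Proof of Theorem \ref{thm:mimo}}

Let $\bx_i$ be the $i$-th row of $\bQ^+\bX$. The output $\bY_k$ is equivalent to $m$ outputs $\sqrt{a_{ki}}\,\bx_i+\bxi_i$ with independent noises. Use independent codes from Lemma \ref{lem:digits} on the modes. Their mutual informations add, which gives the lower bound. The power allocation follows as in Theorem \ref{thm:main}.

For the converse, condition on $S$ and put $P_i=E\{\|\bx_i\|^2|S\}/N$. The rate depends only on the separate laws of the two gain vectors, so we may take $a_{ki}=F_{ki}^{-1}(\tau_i)$. Change the gains from $a_{2i}$ to $a_{1i}$ one mode at a time. It suffices to show that step $i$ adds at most $\int_0^{P_i}z_i$ to the expected mutual information per symbol between $V$ and the outputs, given $U$.

During step $i$, the gains of the other modes are non-decreasing functions of $\tau$. Let $A$ be $U$ or $(U,V)$, and draw $\tau$ from its law given $\tau_i=t$. Let $e(s,t|A)$ be the normalized MMSE of $\bx_i$ at gain $s$, with side information consisting of $A$, $\tau$ and the outputs of the other modes. Let $q(s,t|A)\le P_i$ be the corresponding function of Lemma \ref{lem:mmse}. It is non-increasing in $s$. Under (a) it is also non-increasing in $t$, because larger gains on the other modes reduce the MMSE.

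We have $a_{ki}>s$ if and only if $\tau_i>F_{ki}(s)$. By the chain rule and the I-MMSE relation, step $i$ adds
\[
\int_0^\infty\!\int_{F_{1i}(s)}^{F_{2i}(s)}\big[e(s,t|U)-e(s,t|U,V)\big]dt\,ds ,
\]
where the inner integral is oriented. Substitute $t=t_\theta(s)=(1-\theta)F_{1i}(s)+\theta F_{2i}(s)$ and use $F_{2i}-F_{1i}=\delta_i$. The expression becomes
\[
\int_0^1\!\int_0^{P_i}\!\int_{\mathcal I(\theta,u)}\frac{\delta_i(s)}{(1+su)^2}\,ds\,du\,d\theta ,
\]
where $\mathcal I(\theta,u)$ is the set of $s$ with $0<t_\theta(s)<1$ and
\[
q(s,t_\theta(s)|U,V)\le u<q(s,t_\theta(s)|U).
\]
Under (a), this set is an interval because $t_\theta$ is non-decreasing, so the inner integral is at most $z_i(u)$. Under (b), the integral over any set is at most $\int[\delta_i(s)]_+(1+su)^{-2}ds=z_i(u)$. \qed

\subsection{Proof of Proposition \ref{prop:iso}}

Condition on $S$ and put $P=E\{\|\bX\|^2|S\}/N$. The rate depends only on the separate laws of the two channels, so we may take $\bPi_1=\bPi_2=\bPi$, independent of the gains.

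For fixed $\bPi$, this is the channel of Theorem \ref{thm:main} in dimension $rN$. Its input is $\bPi\bX$, with power $p(\bPi)=E\|\bPi\bX\|^2/(rN)$ per coordinate. By \eqref{eq:conv}, the rate is at most $r\int_0^{p(\bPi)}z$. Since $Ep(\bPi)=P/m$, concavity gives the upper bound.

For the lower bound, use the labels and digits of Lemma \ref{lem:digits} for dimension $rN$ and power $P/m$, but draw each $\bg_j$ as an i.i.d. Gaussian $m\times N$ matrix. For every $\bPi$, the projected code is the tree code of that lemma. The proof ends as in Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}

In the notation of Lemma \ref{lem:window}, Gaussian signaling has rate $E\int_0^{P(S)}G_u(0,\infty)\,du$. This equals $C^*$ if and only if $P(S)$ is the allocation \eqref{eq:wf} and $[0,\infty]$ is a window for all $u\le P(S)$, for almost every $S$ with $P(S)>0$.

The interval $[0,\infty]$ is a window at $u$ if and only if $G_u(0,t)\ge0$ and $G_u(t,\infty)\ge0$ for all $t$. By \eqref{eq:abel}, the first condition passes from $u=0$ to all larger $u$. Integrating by parts from the other end, with the increasing weight $1/\rho$, shows that the second passes from $u=P(S)$ to all smaller $u$. This gives \eqref{eq:gausscond}. The Gaussian rate is achievable for every $N$, which completes part 1.

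Without CSI, the coupling bound is $\int_0^{P_T}\!\int_0^\infty[\delta(s)]_+(1+su)^{-2}ds\,du$. The inner integral is at least $z(u)$. Equality holds at any given $u$ if and only if $\delta$ has a single window. \qed

\subsection{Proof of Proposition \ref{prop:rate}}

Here $\delta=\frac12$ on $[0,1)$ and $\delta=-\frac12$ on $[1,2)$. For an admissible triple, put $g(s)=\mmse(s|U)-\mmse(s|U,V)$, which lies in $[0,1/(1+s)]$. By \eqref{eq:conv},
\[
2(C^*-R)=\int_0^1\Big(\frac1{1+s}-g(s)\Big)ds+\int_1^2g(s)\,ds .
\]
If the claim fails, then along a subsequence there are triples with $C^*-R=o(\epsilon_N)$ for some $\epsilon_N=o(1/\sqrt N)$. There are then $s\in(1-\epsilon_N,1)$ and $s'\in(1,1+\epsilon_N)$ with $g(s)\to\frac12$ and $g(s')\to0$. The first limit forces $\mmse(s|U)\to\frac12$ and $\mmse(s|U,V)\to0$. By monotonicity $\mmse(s'|U,V)\to0$, and hence $\mmse(s'|U)\to0$.

Thus some estimator based on $(U,\bx+\bxi/\sqrt{s'})$ has error $o(\sqrt N)$ in probability. The relative entropy between the laws of $\bxi/\sqrt s$ and $\bxi/\sqrt{s'}$ is $O(N\epsilon_N^2)\to0$. By Pinsker's inequality, the same estimator applied to $(U,\bx+\bxi/\sqrt s)$ also has error $o(\sqrt N)$ in probability.

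Project its output onto the ball of radius $2\sqrt N$ around $\bx+\bxi/\sqrt s$, which contains $\bx$ with probability tending to one. The error is still $o(\sqrt N)$ in probability, and it is at most $2\sqrt N+\|\bxi\|/\sqrt s$. By uniform integrability, $\mmse(s|U)\to0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:positive}}

If an ordered coupling exists, then \eqref{eq:rate} is non-positive by data processing. Suppose that none exists.

A \emph{test} is a pair $(\bv,\theta)$, where $\bv$ belongs to a countable dense set of unit vectors and $\theta>0$ is rational. A matrix $\bW$ passes the test if $\bv^+\bW\bv>\theta$. Enumerate the tests, and let $B_l(\bW)\subseteq\{1,\dots,l\}$ be the set of those passed among the first $l$. We claim that, for some $l$ and some family $\mathcal A$ of subsets closed under taking supersets,
\begin{equation}
\label{eq:upset}
\Pr\{B_l(\bW_1)\in\mathcal A\}>\Pr\{B_l(\bW_2)\in\mathcal A\}.
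\end{equation}
Otherwise, Strassen's theorem \cite{Strassen} gives for each $l$ a coupling with $B_l(\bW_1)\subseteq B_l(\bW_2)$. These couplings of $(\bW_1,\bW_2)$ are tight. In a weak limit point, every open event $\{\bv^+\bW_1\bv>\theta>\bv^+\bW_2\bv\}$ has probability zero. Then $\bW_1\le\bW_2$ almost surely, contrary to the assumption.

We now use secret sharing with access structure $\mathcal A$ \cite{Benaloh}. By \eqref{eq:upset}, the minimal sets of $\mathcal A$ are non-empty. Let $L$ be the sum of their sizes, let $n=\lfloor N/L\rfloor$, and fix $r>0$. Let $V$ be uniform on the integers modulo $\lceil e^{nr}\rceil$. For each minimal set, independently split $V$ into uniform additive pieces, one for each test in the set.

Send each piece in its own sub-block of length $n$, along the vector $\bv$ of its test. Use a one-layer tree code of power $P=P_T/2$, indexed by the piece and by a private symbol with $\lceil(1+\theta P)^n\rceil$ values. By Lemma \ref{lem:tree} and \eqref{eq:chain}, the information about the piece in its sub-block at gain $s=\bv^+\bW\bv$ is
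\[
n\min\Big\{r,\Big[\ln\frac{1+sP}{1+\theta P}\Big]_+\Big\}+o(n),
\]
uniformly in $s$.

If $B_l(\bW_2)\notin\mathcal A$, the pieces belonging to the passed tests are jointly independent of $V$. The sub-block outputs are conditionally independent given the pieces and $U$, so the other sub-blocks add at most $o(n)$ information about $V$. Hence
\[
I(V;\bY_2|U,\Theta)\le nr\Pr\{B_l(\bW_2)\in\mathcal A\}+o(n).
\]
Let $\pi(r)$ be the probability that the receiver's gain satisfies $1+sP\ge e^r(1+\theta P)$ for every test of some minimal set. On that event its equivocation about $V$ is $o(n)$, so $I(V;\bY_1|U,\Theta)\ge nr\pi(r)-o(n)$. By (F2),
\[
\liminf_{N\to\infty}C_s(N)\ge\frac rL\big[\pi(r)-\Pr\{B_l(\bW_2)\in\mathcal A\}\big].
\]
As $r\to0$, $\pi(r)\to\Pr\{B_l(\bW_1)\in\mathcal A\}$. By \eqref{eq:upset}, the right-hand side is positive for small $r$. \qed

\begin{thebibliography}{99}
\bibitem{Khisti} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas---Part II: The MIMOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 11, 2010.
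\bibitem{Oggier} F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
\bibitem{Loyka15} S. Loyka and C. D. Charalambous, ``An algorithm for global maximization of secrecy rates in Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Commun.}, vol. 63, no. 6, 2015.
\bibitem{Loyka16} S. Loyka and C. D. Charalambous, ``Optimal signaling for secure communications over Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.
\bibitem{Gopala} P. K. Gopala, L. Lai and H. El Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 10, 2008.
\bibitem{Liang} Y. Liang, H. V. Poor and S. Shamai, ``Secure communication over fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 6, 2008.
\bibitem{Rezki-a} Z. Rezki, A. Khisti and M.-S. Alouini, ``On the secrecy capacity of the wiretap channel with imperfect main channel estimation,'' \emph{IEEE Trans. Commun.}, vol. 62, no. 10, 2014.
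\bibitem{Rezki-b} Z. Rezki, A. Khisti and M.-S. Alouini, ``Ergodic secret message capacity of the wiretap channel with finite-rate feedback,'' \emph{IEEE Trans. Wireless Commun.}, vol. 13, no. 6, 2014.
\bibitem{Hyadi} A. Hyadi, Z. Rezki and M.-S. Alouini, ``Securing multi-user broadcast wiretap channels with finite CSI feedback,'' arXiv:2004.10023.
\bibitem{Basciftci} Y. O. Basciftci, O. Gungor, C. E. Koksal and F. Ozguner, ``On the secrecy capacity of block fading channels with a hybrid adversary,'' arXiv:1312.0060.
\bibitem{Lin16} P.-H. Lin and E. Jorswieck, ``On the fast fading Gaussian wiretap channel with statistical channel state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 11, no. 1, 2016.
\bibitem{Lin17} P.-H. Lin, E. A. Jorswieck, R. F. Schaefer, M. Mittelbach and C. R. Janda, ``On stochastic orders and fast fading multiuser channels with statistical CSIT,'' arXiv:1712.03692.
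\bibitem{Leroy} C. Leroy, T. Arbi, B. Geller and O. Rioul, ``On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels,'' arXiv:2604.22587.
\bibitem{Li} Z. Li, R. Yates and W. Trappe, ``Achieving secret communication for fast Rayleigh fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 9, no. 9, 2010.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.
\bibitem{GWSV} D. Guo, Y. Wu, S. Shamai and S. Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
\bibitem{BPPS} R. Bustin, M. Payar\'o, D. P. Palomar and S. Shamai, ``On MMSE crossing properties and implications in parallel vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013.
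\bibitem{BS} R. Bustin and S. Shamai, ``MMSE of `bad' codes,'' arXiv:1106.1017.
\bibitem{BSPS} R. Bustin, R. F. Schaefer, H. V. Poor and S. Shamai, ``On MMSE properties of codes for the Gaussian broadcast and wiretap channels,'' arXiv:1501.05994.
\bibitem{Tse} D. N. C. Tse, ``Optimal power allocation over parallel Gaussian broadcast channels,'' in \emph{Proc. IEEE ISIT}, 1997.
\bibitem{TseYates} D. N. C. Tse and R. D. Yates, ``Fading broadcast channels with state information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 6, 2012.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.
\bibitem{BL} M. R. Bloch and J. N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.
\bibitem{Strassen} V. Strassen, ``The existence of probability measures with given marginals,'' \emph{Ann. Math. Statist.}, vol. 36, no. 2, 1965.
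\bibitem{Benaloh} J. Benaloh and J. Leichter, ``Generalized secret sharing and monotone functions,'' in \emph{Proc. CRYPTO}, 1988.
\end{thebibliography}

\end{document}
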